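\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\bq{{\mathbf q}}
\newcommand\br{{\mathbf r}}
\newcommand\bs{{\mathbf s}}
\newcommand\bt{{\mathbf t}}
\newcommand\oT{\overline{T}}
\newcommand\tP{\widetilde{P}}
\newcommand\tc{\widetilde{c}}
\newcommand\Id{{\rm Id}}
\newcommand\Hom{{\rm Hom}}
\newcommand\Ext{{\rm Ext}}
\newcommand\diag{{\rm diag}}
\newcommand\del{\partial}

\begin{document}

\title[Cuspidal modules for solenoidal Lie algebras]
{Structure of arbitrary cuspidal modules for solenoidal Lie algebras}
\author{Claude}
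\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the description of simple cuspidal modules for solenoidal Lie algebras to all cuspidal modules, for index groups of any rank. The action is always given by a triangular matrix whose entries are polynomials divided by the weight. This denominator can be removed for every module if and only if the rank is at most two. We also determine all extensions between simple cuspidal modules.
\end{abstract}

\maketitle

\section{Introduction.}

In \cite{BF2} Billig and Futorny gave a new proof of the theorem of Su \cite{Su} that lists the simple cuspidal modules for a solenoidal Lie algebra. Our goal is to describe cuspidal modules without assuming that they are simple.

For a non-zero additive subgroup $\Gamma\subset\C$, let $W_\Gamma$ be the Lie algebra with basis $\{e_r \,|\, r\in\Gamma\}$ and bracket $[e_r,e_q]=(q-r)e_{q+r}$. When $\Gamma=\mu\cdot\Z^n$ for a generic $\mu\in\C^n$, this is the solenoidal Lie algebra $W_\mu$ of vector fields on an $n$-dimensional torus. For $\Gamma=\Z$ it is the Witt algebra $W_1$. We allow any $\Gamma$ and write $n$ for its rank, which may be infinite. A weight module is cuspidal if its weight multiplicities have a common bound. By \cite{Su,BF2}, every simple cuspidal $W_\mu$-module is a quotient of a module of tensor fields $T(\alpha,\beta)$:
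\begin{equation}
e_r v_s=(s+\alpha r)v_{r+s},\qquad r\in\Gamma,\ s\in\beta+\Gamma .
\label{tensor}
\end{equation}

Simple modules with finite-dimensional weight spaces are by now well understood. They were classified by Mathieu \cite{Mat} for $\Gamma=\Z$, by Mazorchuk \cite{Maz} for the other groups of rank one, by Lu and Zhao \cite{LZ} for lattices, and by Guo, Lu and Zhao \cite{GLZ} for all $\Gamma$. L\"u and Xue \cite{LX} treated all simple generalized Witt algebras.

Most of the work on non-simple modules concerns $W_1$. Martin and Piard \cite{MP} classified the indecomposable modules with multiplicities at most two. Their extensions are parallel to those found by Feigin and Fuks \cite{FF} on the line and by Cheng, Kac and Wakimoto \cite{CKW} for conformal modules. Conley \cite{Con} studied modules of length three, and Germoni \cite{Ger} showed that the full classification problem is wild. For $W_\mu$, the paper \cite{BF2} describes the cuspidal modules with a compatible action of the algebra $A$ of functions. It also proves that a cuspidal module $M=W_\mu M$ is a quotient of such a module, called its $A$-cover, but it does not describe the kernel.

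The natural extension of \eqref{tensor} to non-simple modules would replace $s+\alpha r$ by a matrix that is polynomial in the lattice coordinates of $r$ and $s$. Geometrically, vector fields would act on a vector bundle by differential operators. We show that this description is correct precisely when $n\le 2$, and that in general one has to invert $e_0$ once.

Put $\Gamma_\C=\Gamma\otimes_\Z\C$, let $Y$ be the kernel of the natural map $\Gamma_\C\to\C$, and fix a splitting $\Gamma_\C=\C\oplus Y$. We write elements of $\Gamma_\C$ as
$$\bq=(q,Q),\qquad \br=(r,R),\qquad \bs=(s,S).$$
Fix a coset $\beta+\Gamma$, taking $\beta=0$ if this coset is $\Gamma$. We identify $r\in\Gamma$ with $\br=r\otimes 1$, and $s\in\beta+\Gamma$ with $\bs=(\beta,0)+(s-\beta)\otimes1$.

\begin{dfn}
A {\it structure matrix} of size $\ell$ is a matrix
$$P(\br,\bs)=s\,\Id+r\,\diag(\alpha_1,\ldots,\alpha_\ell)+\frac{C(\br,\bs)}{r+s},\qquad \alpha_i\in\C\setminus\{1\},$$
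where $C$ is a strictly upper triangular polynomial matrix with $C(0,\bs)=0$, and
\begin{equation}
P(\br,\bq+\bs)P(\bq,\bs)-P(\bq,\br+\bs)P(\br,\bs)=(q-r)P(\bq+\br,\bs).
\label{rel}
\end{equation}
A matrix function $P$ {\it describes} a module $M$ if the weight spaces $M_s$, $s\neq0$, have bases in which $e_r:M_s\to M_{r+s}$ is given by $P(\br,\bs)$ whenever $s\ne 0$ and $r+s\neq0$.
\end{dfn}

\begin{thm}\label{main}
Let $\Gamma$ be any non-zero subgroup of $\C$ and let $\beta+\Gamma$ be any coset.

(1) Every cuspidal $W_\Gamma$-module $M$ supported on $\beta+\Gamma$ is described by a structure matrix, with the degree of $C$ bounded in terms of $\ell$ alone. If $\beta=0$, then in the same bases the maps $re_r:M_0\to M_r$ and $e_{-r}:M_r\to M_0$ are polynomial in $\br\neq 0$.

(2) Conversely, every structure matrix describes a cuspidal module supported on $\beta+\Gamma$.

(3) If $n\le2$, every cuspidal module supported on $\beta+\Gamma$ is described by a polynomial matrix. If $n\geq3$, there is such a module with $\ell=6$ that is not described by any polynomial matrix.
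\end{thm}

For $\ell=1$ a structure matrix is just the formula \eqref{tensor}. We also solve the case of length two explicitly. Since $T(0,\beta)\cong T(1,\beta)$ for $\beta\notin\Gamma$, the next theorem covers all pairs of simple modules on these cosets. The remaining pairs are treated in Corollary \ref{integral}. All extensions are taken in the category of weight modules. Put
$$Z=sR-rS\in Y.$$

\begin{thm}\label{ext}
Let $\alpha\neq1$ and $\alpha'\neq0$. For all $\Gamma$ and $\beta$,
$$\Ext^1\big(T(\alpha,\beta),T(\alpha',\beta)\big)\cong E_0(\alpha,\alpha')\oplus E_+(\alpha,\alpha'),$$
where $E_0$ is the corresponding space for $W_1$, and $E_+$ is the space of the following cocycles:

$\bullet$ $\eta(R)+2B(R,S)+\alpha B(R,R)$, if $\alpha'=\alpha-1$;

$\bullet$ $r\,\eta(Z)+B(Z,Z)$, if $(\alpha,\alpha')=(0,1)$;

$\bullet$ $r(s-r)\,\eta(Z)$, if $(\alpha,\alpha')=(-1,1)$;

$\bullet$ $r(s+2r)\,\eta(Z)$, if $(\alpha,\alpha')=(0,2)$.

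\noindent
Here $\eta$ is a linear form and $B$ is a symmetric bilinear form on $Y$. For all other pairs $E_+=0$.
\end{thm}

The space $E_0$ is known \cite{FF,MP,CKW}. It has dimension $2$ for $(\alpha,\alpha')=(0,1)$. It has dimension $1$ when $\alpha'-\alpha\in\{0,2,3,4\}$, and for the pairs $(0,5)$, $(-4,1)$ and $\big(\frac{-5\pm\sqrt{19}}2,\frac{7\pm\sqrt{19}}2\big)$. Otherwise it is zero.

It follows from these theorems that for $\beta\notin\Gamma$ the category of cuspidal modules depends only on $n$. For $n\ge2$ we find its blocks and show that each of them is wild, so one cannot expect a list of the indecomposable modules.

The proofs take two results as input: the classification of simple cuspidal modules, and the identity for differentiators from \cite{BF1}. We do not use the finiteness of the $A$-cover, which fails in infinite rank (Remark \ref{cover}). Our main tool is the space of local sections of a module. These are the local formal distributions of the theory of conformal modules \cite{CK,CKW}, and we grade them by the analogue of the conformal weight. In rank one, locality was derived from bounded multiplicities by Billig \cite{Bil} in his work on superconformal algebras, which was continued by Chen, Liu and Yang \cite{CLY}.

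Section 2 collects the facts we need on polynomials and differentiators. In Section 3 we construct a structure matrix for a given module. In Section 4 we go in the opposite direction, and remove the denominator when $n\le 2$. Extensions are computed in Section 5. In Section 6 we use this computation to build a module with no polynomial action and finish the proof of Theorem \ref{main}.

\section{Polynomials and differentiators}

From now on all modules are weight modules for $e_0$ supported on $\beta+\Gamma$. Set $X=(\beta+\Gamma)\setminus\{0\}$.

A map between complex vector spaces is a {\it polynomial of degree at most $m$} if its restriction to every finite-dimensional subspace is one. A function on $\Gamma$, on $\beta+\Gamma$ or on $X$ is called polynomial if it is the restriction of a polynomial on $\Gamma_\C$. The latter is unique, because a lattice is Zariski dense in its complexification. We denote by $H$ the algebra of scalar polynomials in $\bs\in\Gamma_\C$. Its elements are finite sums $\sum_j s^jp_j(S)$. By interpolation, a function of two arguments that is polynomial of bounded degree in each of them is a polynomial.

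\begin{lem}\label{pol}
(1) If the $m$-th difference of a function on $\Gamma$ with step $h$ vanishes for every $h\in\Gamma$, then this function is a polynomial of degree less than $m$.

(2) Let $f$ be a scalar function on $X$ or on $\beta+\Gamma$. Suppose that for every $t\in X$ the function $s\mapsto((1-\alpha)s+\alpha t)f(s)$ is a polynomial of degree at most $m$. If $\alpha\neq0$ then so is $f$, and if $\alpha=0$ then so is $sf$.
\end{lem}
\begin{proof}
On a finitely generated subgroup, the function in (1) is polynomial of bounded degree in each coordinate, hence polynomial. Its total degree is less than $m$, since this holds on every rational line. For (2) with $\alpha\neq0$, take the difference for two values of $t$.
\end{proof}

We now state the two results on which we rely. Put $\oT=T(0,0)/\C v_0$. The map $v_s\mapsto sv_s$ identifies $\oT$ with a submodule of codimension one in $T(1,0)$. For $\beta\notin\Gamma$ it identifies $T(0,\beta)$ with $T(1,\beta)$.

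\begin{thm}[\cite{Mat,Maz,Su,BF2}; {\cite[Theorem 3.3]{GLZ}} for general $\Gamma$]\label{simple}
A simple cuspidal $W_\Gamma$-module is isomorphic to the trivial module $\C$, to $\oT$, or to a module $T(\alpha,\beta)$ with $\alpha\neq0,1$ or $\beta\notin\Gamma$.
\end{thm}

For $k,s,h\in\Gamma$, the {\it differentiators} are the elements
$$\Omega^{(m,h)}_{k,s}=\sum_{i=0}^m(-1)^i\binom mi e_{k-ih}e_{s+ih}\in U(W_\Gamma).$$

\begin{thm}[\cite{BF1,BF2}]\label{identity}
Let $m\geq2$ and $k,s,p,q,h\in\Gamma$. With braces denoting anticommutators,
\begin{align*}
\sum_{i,j=0}^m(-1)^{i+j}\binom mi\binom mj&\Big(\big\{\Omega^{(m,h)}_{k-ih,s-jh},\Omega^{(m,h)}_{q+ih,p+jh}\big\}-\big\{\Omega^{(m,h)}_{k-ih,q-jh},\Omega^{(m,h)}_{s+ih,p+jh}\big\}\Big)\\
&=(q-s)(p-k+2mh)\,\Omega^{(4m,h)}_{k+p+2mh,\,s+q-2mh}.
\end{align*}
\end{thm}

This identity involves only a finitely generated subgroup, so it holds for every $\Gamma$. The next lemma is the argument of \cite{BF1}, repeated to show that the bound does not depend on $\Gamma$.

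\begin{lem}\label{ann}
A cuspidal module $M$ has finite length, and all spaces $M_s$, $s\in X$, have the same dimension $\ell$. All differentiators of order $m_0=3\cdot16^\ell$ annihilate $M$.
\end{lem}
\begin{proof}
Fix $s\in X$. A non-zero subquotient of $M$ has a simple subquotient, so by Theorem \ref{simple} it has $s$ or $0$ as a weight. Hence $M$ has finite length, and $\dim M_s$ is the number $\ell$ of its non-trivial composition factors. A module concentrated in weight zero has zero action. Merging consecutive trivial factors, we therefore get a filtration with at most $2\ell+1$ quotients, each of which is simple or has zero action. By \eqref{tensor}, the differentiators of order $3$ annihilate these quotients.

Suppose that all differentiators of order $m\geq2$ annihilate both a submodule of some module and the quotient by it. Then the product of any two of them annihilates this module. In Theorem \ref{identity} we may prescribe $k+p$ and $s+q$ while keeping the scalar factor non-zero. So the module is annihilated by all differentiators of order $4m$. Induction along the filtration completes the proof.
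\end{proof}

\section{Local sections of a cuspidal module}

Let $M$ be a cuspidal module. A {\it section} of $M$ is a function $\phi$ on $\beta+\Gamma$ with $\phi(s)\in M_s$. Sections may be multiplied by elements of $H$, and $W_\Gamma$ acts on them by $(e_r\phi)(r+s)=e_r\phi(s)$. In particular, $e_0\phi=s\phi$.

\begin{dfn}
Let $J_m$ be the space of sections $\phi$ for which $r\mapsto e_r\phi$ is a polynomial of degree at most $m$. Elements of $J=\bigcup_m J_m$ are called {\it local}.
\end{dfn}

For $u\in M_\lambda$ define a section $\psi_u(s)=e_{s-\lambda}u$. These sections span a weight space of the $A$-cover of \cite{BF2}. Since $(e_r\psi_u)(t)=e_re_{t-r-\lambda}u$, Lemmas \ref{pol} and \ref{ann} give
\begin{equation}
\psi_u\in J_{m_0}.
\label{psi}
\end{equation}

For $\phi\in J$ and any $\br\in\Gamma_\C$, we define $e_\br\phi$ by polynomial extension. It is a finite linear combination of sections $e_r\phi$ with $r\in\Gamma$. The relations
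$$[e_\br,e_\bq]=(q-r)e_{\bq+\br},\qquad e_\br(p\phi)=p(\bs-\br)\,e_\br\phi,\quad p\in H,$$
hold for $\bq,\br\in\Gamma$. They show that $e_\br J_m\subset J_{m+1}$ and $pJ_m\subset J_{m+\deg p}$, and then they extend by polynomiality to all $\bq,\br\in\Gamma_\C$. Consider the operator
$$D=\frac{d}{dr}\,e_{(r,0)}\Big|_{r=0}$$
on $J$. Differentiating the relations, we get
\begin{equation}
[D,e_\bq]=(q\del_q-1)e_\bq,\qquad D(p\phi)=pD\phi-(s\del_sp)\phi .
\label{D}
\end{equation}
The first formula shows that $D$ preserves each $J_m$.

Choose a composition series of $M$. Let $M^i$ be the term at which the $i$-th non-trivial factor appears, and put $M^0=0$. By Theorem \ref{simple}, the spaces $M^i_s/M^{i-1}_s$, $s\in X$, have basis vectors $v_s$ that satisfy \eqref{tensor} for $s,r+s\in X$, with some $\alpha=\alpha_i\neq1$. Let $J^i$ be the space of local sections $\phi$ with $\phi(s)\in M^i$ for all $s\in X$. For $\phi\in J^i$, $i\geq1$, define a scalar function $\sigma_i\phi$ on $X$ by
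$$\phi(s)\equiv(\sigma_i\phi)(s)\,v_s \pmod{M^{i-1}}.$$
Then $J^\ell=J$, and the kernel of $\sigma_i$ is $J^{i-1}$.

\begin{lem}\label{symbol}
The spaces $J^i$ are $D$-invariant, and $DJ^0=0$. Let $i\geq1$ and $\phi\in J^i\cap J_m$. If $\alpha_i\neq0$ then $\sigma_i\phi$ is a polynomial of degree at most $m$, and if $\alpha_i=0$ then $s\,\sigma_i\phi$ is one. In both cases
$$\sigma_i(D\phi)=(\alpha_i-1-s\del_s)\,\sigma_i\phi .$$
\end{lem}
\begin{proof}
Let $\phi\in J^i$ and fix a weight $t$. The polynomial $\bs\mapsto(e_{\bt-\bs}\phi)(t)$ takes values in $M^i_t$ for $s\in X$, and therefore for all $\bs$. This proves the first two assertions. For $i\geq1$ and $s,t\in X$, its value modulo $M^{i-1}$ is $((1-\alpha_i)s+\alpha_it)(\sigma_i\phi)(s)\,v_t$, so Lemma \ref{pol}(2) applies. To get the last formula, put $\bs=\bt-(r,0)$ and differentiate at $r=0$.
\end{proof}

Thus $D$ is diagonalizable on $J^0$ and on each $J^i/J^{i-1}$, and so it is locally finite on $J$. Let $J=\bigoplus_{c\in\C}J[c]$ be the decomposition into generalized eigenspaces of $D$. The subspaces $J_m$ and $J^i$ are graded. By \eqref{D}, multiplication by $s^jp(S)$ maps $J[c]$ to $J[c-j]$.

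Let $u,u'\in M^i$ be weight vectors that lift $v_\lambda,v_{\lambda'}$ for distinct $\lambda,\lambda'\in X$. Then
\begin{equation}
\sigma_i(\psi_u-\psi_{u'})=(1-\alpha_i)(\lambda-\lambda')
\label{const}
\end{equation}
is a non-zero constant. Rescaling and taking a homogeneous component, we obtain sections
$$\phi_i\in J^i\cap J_{m_0}\cap J[\alpha_i-1],\qquad\sigma_i\phi_i=1.$$
For $s\in X$ the vectors $\phi_1(s),\ldots,\phi_\ell(s)$ form a basis of $M_s$. We regard the coordinates of a section in these bases as functions on $X$.

Each factor with $\alpha_i=0$ could contribute a pole to the coordinates of a local section. The grading shows that these poles do not accumulate.

\begin{lem}\label{pole}
If $\phi\in J_m$, then the coordinates of $s\phi$ are polynomials, of degree bounded in terms of $m$ and $\ell$.
\end{lem}
\begin{proof}
We first show, by induction on $i$, that a section $\phi\in J^i\cap J[c]$ with $c\neq0$ has polynomial coordinates. For $i=0$ the coordinates vanish. For $i\geq1$, Lemma \ref{symbol} shows that $\sigma_i\phi$ is either zero or of the form $s^jp(S)$ with $j=\alpha_i-1-c$. The exponent $j$ can be negative only if $\alpha_i=0$ and $j=-1$, which forces $c=0$. So $\sigma_i\phi$ is a polynomial, and the induction hypothesis applies to
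$$\phi-(\sigma_i\phi)\phi_i\in J^{i-1}\cap J[c].$$
Each step increases the index $m$ by at most $m_0$, which bounds the degrees.

If $\phi\in J[0]$, then $s\phi\in J[-1]$ and the previous case applies to $s\phi$. The lemma follows by splitting $\phi$ into homogeneous components.
\end{proof}

\begin{prp}\label{partone}
The bases $\phi_i(s)$ have the properties stated in Theorem \ref{main}(1).
\end{prp}
\begin{proof}
The $j$-th column of the matrix $P$ of $e_r:M_{t-r}\to M_t$ consists of the coordinates of $(e_r\phi_j)(t)$. It is polynomial in $\br$ of degree at most $m_0$. Since $e_r\phi_j\in J_{m_0+1}$, Lemma \ref{pole} shows that after multiplication by $t$ it is also polynomial of bounded degree in $\bt$. Hence $(r+s)P(\br,\bs)$ is a polynomial of degree bounded in terms of $\ell$.

The matrix $P$ is upper triangular with diagonal entries $s+\alpha_jr$, and $P(0,\bs)=s\,\Id$. The relation \eqref{rel} holds whenever the four weights involved are non-zero, and so it holds identically.

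Finally, let $\beta=0$. For $u\in M_0$ we have $e_ru=\psi_u(r)$, so $re_ru$ is polynomial by \eqref{psi} and Lemma \ref{pole}. The vector $e_{-r}\phi_j(r)=(e_{-r}\phi_j)(0)$ is polynomial because $\phi_j$ is local.
\end{proof}

\section{Modules defined by a structure matrix}

Let $P$ be a structure matrix and put $\tP=(r+s)P$. Consider the $H$-module
$$N=\big\{\phi\in s^{-1}H^\ell \,\big|\, \tP(\br,\bs)\phi(\bs)\text{ is a polynomial in }\br,\bs\big\}.$$
It contains $H^\ell$. For $\phi\in N$, define $e_\br\phi\in s^{-1}H^\ell$ by $(e_\br\phi)(\br+\bs)=P(\br,\bs)\phi(\bs)$. This element depends polynomially on $\br$.

\begin{lem}\label{stable}
The operators $e_\br$ preserve $N$.
\end{lem}
\begin{proof}
For $\phi\in N$ put $F(\br,\bq,\bs)=\tP(\br,\bq+\bs)P(\bq,\bs)\phi(\bs)$. Then $(q+s)F$ is a polynomial. By \eqref{rel}, the difference $F(\br,\bq,\bs)-F(\bq,\br,\bs)$ is a polynomial, so $(r+s)F$ is a polynomial too. The linear functions $q+s$ and $r+s$ are independent. Hence $F$ is a polynomial, and $e_\bq\phi\in N$.
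\end{proof}

\begin{prp}\label{parttwo}
The matrix $P$ describes a cuspidal module supported on $\beta+\Gamma$.
\end{prp}
\begin{proof}
For $\beta\notin\Gamma$ the denominator never vanishes and the claim is clear. Let $\beta=0$, and let $I_\bs\subset H$ be the ideal of the point $\bs$. The operator $e_r$ maps $I_\bs N$ to $I_{\br+\bs}N$. By \eqref{rel},
$$\widetilde M=\bigoplus_{s\in\Gamma}N/I_\bs N$$
is a weight $W_\Gamma$-module. We have $sN\subset H^\ell\subset N$, so for $s\neq0$ evaluation at $\bs$ identifies $\widetilde M_s$ with $\C^\ell$. Thus $P$ describes $\widetilde M$.

If $\phi=f/s\in N$ and $r\neq0$, then $(e_r\phi)(\br)=r^{-1}\del_s\big(\tP(\br,\bs)f(\bs)\big)\big|_{\bs=0}$. This depends only on $f(0)$ and $(\del_sf)(0)$. So the $W_\Gamma$-invariants have codimension at most $2\ell$ in $\widetilde M_0$, and the quotient of $\widetilde M$ by them is the required module.
\end{proof}

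\begin{prp}\label{ranktwo}
If $n\le2$, every cuspidal module is described by a polynomial matrix.
\end{prp}
\begin{proof}
Take a structure matrix $P$ that describes the module. An element $f/s$ with $f\in H^\ell$ lies in $N$ exactly when $f(0,S)$ lies in
$$K=\big\{g\in\C[Y]^\ell\,\big|\,\tP(\br,(0,S))\,g(S)=0\text{ for all }\br, S\big\}.$$
The quotient $\C[Y]^\ell/K$ is torsion-free. Since $\dim Y\le1$, the ring $\C[Y]$ is a principal ideal domain. Hence $\C[Y]^\ell$ has a basis $g_1,\ldots,g_\ell$ whose first $k$ elements form a basis of $K$. Then
$$g_1/s,\ \ldots,\ g_k/s,\ g_{k+1},\ \ldots,\ g_\ell$$
is an $H$-basis of $N$, and its values at each $s\in X$ form a basis of $\C^\ell$. By Lemma \ref{stable}, the matrix of $e_\br$ in this basis is polynomial.
\end{proof}

\begin{cor}\label{category}
For $\beta\notin\Gamma$, the category of cuspidal modules supported on $\beta+\Gamma$ is equivalent to the category of structure matrices, in which a morphism $P\to P'$ is a matrix $G$ over $H[s^{-1}]$ with
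$$G(\br+\bs)P(\br,\bs)=P'(\br,\bs)G(\bs).$$
In particular, up to equivalence it depends only on $n$.
\end{cor}
\begin{proof}
In view of Proposition \ref{partone}, we only need to show that the matrix $G(s)$ of a homomorphism has entries in $H[s^{-1}]$. In a module described by a structure matrix, the basis sections $b_i$ are local. So the columns of $G$ are local sections of the target module. By Lemma \ref{symbol}, if $\phi\in J^i$ then $s\,\sigma_i\phi\in H$ and $s\phi-(s\,\sigma_i\phi)b_i\in J^{i-1}$. By induction, the coordinates of a local section lie in $H[s^{-1}]$.
\end{proof}

\section{Extensions of modules of tensor fields}

In this section $\alpha\neq1$, $\alpha'\neq0$ and $d=\alpha'-\alpha$. An extension of $T(\alpha,\beta)$ by $T(\alpha',\beta)$ has a basis $v_s,v'_s$ in which
$$e_rv_s=(s+\alpha r)v_{r+s}+c(\br,\bs)v'_{r+s},\qquad e_rv'_s=(s+\alpha'r)v'_{r+s}.$$
The {\it cocycle} $c$ satisfies $c(0,\bs)=0$ and
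\begin{align}
&(s+q+\alpha'r)c(\bq,\bs)+(s+\alpha q)c(\br,\bq+\bs)\notag\\
&\quad-(s+r+\alpha'q)c(\br,\bs)-(s+\alpha r)c(\bq,\br+\bs)=(q-r)c(\bq+\br,\bs).
\label{coc}
\end{align}
Replacing $v_s$ by $v_s+f(\bs)v'_s$ adds to $c$ the {\it coboundary}
$$\delta f(\br,\bs)=(s+\alpha'r)f(\bs)-(s+\alpha r)f(\br+\bs).$$

\begin{prp}\label{polcoc}
Every cocycle is cohomologous to a polynomial one. If $\delta f$ is a polynomial, then so is $f$.
\end{prp}
\begin{proof}
As in \eqref{const}, a linear combination $\phi\in J_{m_0}$ of two sections $\psi_u$ satisfies $\phi(s)\equiv v_s$ modulo $T(\alpha',\beta)$ for all $s$. Let $c$ be the cocycle in the basis $\phi(s),v'_s$. The section $e_r\phi-(s+(\alpha-1)r)\phi$ takes the value $c(\br,\bt-\br)v'_t$ at $t$. This section is polynomial in $\br$. It lies in $J_{m_0+1}$ and $\alpha'\neq0$, so by Lemma \ref{pol}(2) it is also polynomial of bounded degree in $\bt$.

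If $\delta f$ is a polynomial, then $((1-\alpha)s+\alpha t)f(\bt)$ is polynomial in $\bt$ for each $s$. Take the difference for two values of $s$ and use $\alpha\neq1$.
\end{proof}

It remains to classify the polynomial solutions of \eqref{coc}. This equation is homogeneous in two ways. So we may assume that $c$ has degree $m$ in $(r,s)$ and degree $k$ in $(R,S)$. The part with $k=0$ does not depend on $\Gamma$ or $\beta$. By Proposition \ref{polcoc} applied to $\Gamma=\Z$, it gives $E_0(\alpha,\alpha')$.

\begin{lem}\label{normal}
The cocycle $c$ is a coboundary unless $m=d+1$. Let $m=d+1$ and $k\geq1$. Then there is a unique polynomial $f$ of bidegree $(m,k)$ such that $\tc=c+\delta(f/s)$ has no terms of first order in $\br$. We have $\tc=0$ if and only if $c$ is a coboundary, and
\begin{equation}
\tc(\br,\bs)=\tc\big((r,Z/s),(s,0)\big).
\label{inv}
\end{equation}
\end{lem}
\begin{proof}
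Write the part of $c$ that is linear in $\br$ as $r\,a(\bs)+b_R(\bs)$, where $b_R$ is linear in $R$. For $\xi\in Y$, let $\del^R_\xi$ and $\del^S_\xi$ be the derivatives along $\xi$ in the variables $R$ and $S$. The linear part of a coboundary $\delta g$ is
\begin{equation}
r(d-s\del_s)g-s\,\del^S_Rg .
\label{lin}
\end{equation}
Differentiate \eqref{coc} at $\br=0$ in the directions $(1,0)$ and $(0,\xi)$, and rename $\bq$ as $\br$. This gives
\begin{equation}
(d+1-m)c=\delta a,\qquad (r\del^R_\xi+s\del^S_\xi)c=-\delta b_\xi .
\label{two}
\end{equation}
The first equality proves the first claim.

Let $m=d+1$ and $k\geq1$. Then $\delta a=0$, and \eqref{lin} shows that $a$ does not depend on $S$. Since $a$ has degree $k$ in $S$, it is zero. In the second equality of \eqref{two}, put $r=0$ and take the terms linear in $R$. We get $\del^S_\xi b_R=\del^S_Rb_\xi$. Hence $f=b_S(\bs)/k$ satisfies $\del^S_Rf=b_R$, and by \eqref{lin} it is the unique polynomial with the required property.

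If $c=\delta g$ with $g$ bihomogeneous, then $f=-sg$ and $\tc=0$. Conversely, if $\tc=0$, then $f/s$ is a polynomial by the last step in the proof of Proposition \ref{polcoc}, and $c$ is a coboundary.

The second equality of \eqref{two} also applies to the rational cocycle $\tc$, where its right hand side vanishes. Thus $\tc$ is invariant under $(R,S)\mapsto(R+r\xi,S+s\xi)$. Taking $\xi=-S/s$ gives \eqref{inv}.
\end{proof}

Let us restrict $Q,R,S$ to a line in $Y$ and treat them as scalars. By \eqref{inv} we then have $\tc=\gamma(r,s)Z^k$, where $\gamma$ is a homogeneous rational function of degree $d+1-k$, regular at $(0,1)$. If $m\geq1$ then $\tc$, and hence $\gamma$, is a polynomial. If $k=1$ then $\gamma(0,s)=0$.

\begin{lem}\label{scalar}
If $\gamma\neq0$, then up to a scalar it is one of the functions in the table:
$$\begin{array}{c|cccc}
(\alpha,\alpha') & (\alpha,\alpha-1) & (0,1) & (-1,1) & (0,2)\\ \hline
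k=1 & r/(s(r+s)) & r & r(s-r) & r(s+2r)\\
k=2 & 1/(s(r+s)) & 1 & - & -
\end{array}$$
\end{lem}
\begin{proof}
Put $t=q+r+s$, $U_1=(q+s)R-rQ$ and $U_2=(r+s)Q-qR$. By the invariance of $Z$, the equation \eqref{coc} for $\gamma Z^k$ is equivalent to its restriction to $S=0$:
\begin{align}
&s^k\big[(s+q+\alpha'r)\gamma(q,s)Q^k-(s+r+\alpha'q)\gamma(r,s)R^k\notag\\
&\qquad-(q-r)\gamma(q+r,s)(Q+R)^k\big]\notag\\
&\qquad+(s+\alpha q)\gamma(r,q+s)U_1^k-(s+\alpha r)\gamma(q,r+s)U_2^k=0.
\label{five}
\end{align}
The derivation $\del_1=(q+s)\del_Q+r\del_R$ annihilates $U_1$, and $\del_2=q\del_Q+(r+s)\del_R$ annihilates $U_2$. Set $y(q)=\gamma(q,1)$.

Let $k\geq2$. Apply $\del_1\del_2$ to \eqref{five} and put $s=1$. With $h(q)=(1+q)y(q)$ we get
\begin{align}
&(1+q+\alpha'r)\,q\,h(q)Q^{k-2}-(1+r+\alpha'q)\,r\,h(r)R^{k-2}\notag\\
&\qquad=(q-r)(1+q+r)h(q+r)(Q+R)^{k-2}.
\label{three}
\end{align}
If $k\geq3$, the substitution $q=r$, $Q=0$ gives $h=0$.

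{\it The case $k=2$.} Put $a=y(0)$. The derivative of \eqref{three} in $r$ at $r=0$ is
$$q(1+q)h'=(1+\alpha'q)(h-a).$$
The coefficient of $QR$ in \eqref{five} gives
\begin{align*}
&s^2(q-r)\gamma(q+r,s)+r(q+s)(s+\alpha q)\gamma(r,q+s)\\
&\qquad=q(r+s)(s+\alpha r)\gamma(q,r+s).
\end{align*}
Differentiating this at $r=0$, $s=1$ and using homogeneity, we find
$$q(1+q)y'=(1+\alpha'q)y-a(1+\alpha q)(1+q)^d.$$
Eliminating $y'$ from the two differential equations, we obtain
$$q(1+q)y=a\big[(1+\alpha q)(1+q)^m-(1+\alpha'q)\big].$$
So $a\neq0$. For $m=0$ this gives $y=a/(1+q)$. For $m\geq1$ the function $y$ is a polynomial of degree at most $m-2$. Evaluating at $q=-1$ gives $\alpha'=1$, and comparing degrees gives $\alpha=0$. Then $m=2$ and $y=a$.

{\it The case $k=1$.} Write $P(r,s)=s+\alpha r$ and $P'(r,s)=s+\alpha'r$. Applying $\del_2$ to \eqref{five} and dividing by $s$, we get
\begin{align}
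&qP'(r,q+s)\gamma(q,s)-(r+s)P'(q,r+s)\gamma(r,s)\notag\\
&\qquad-t(q-r)\gamma(q+r,s)+t\,\gamma(r,q+s)P(q,s)=0.
\label{one}
\end{align}
Applying $\del_1$ gives the same equation with $q$ and $r$ interchanged. So \eqref{one} is equivalent to \eqref{five}. Put $a=y'(0)$. The derivative of \eqref{one} at $r=0$, $s=1$ is
$$q(1+q)y'-(1+\alpha'q)y=a\big[(1+\alpha q)(1+q)^d-(1+\alpha'q)\big].$$
The homogeneous equation has the solution $q(1+q)^{\alpha'-1}$, and $a(1-(1+q)^d)$ is a particular solution. The condition $y'(0)=a$ now gives
$$y=a\big[1-(1+q)^d+(d+1)q(1+q)^{\alpha'-1}\big].$$
For $m=0$ this is $aq/(1+q)$. For $m\geq1$ it has to be a polynomial of degree at most $d$. Hence $\alpha'$ is an integer with $1\le\alpha'\le d$, so $\alpha\le 0$, and up to a scalar
$$\gamma=s^d-(r+s)^d+(d+1)\,r\,s^{-\alpha}(r+s)^{\alpha'-1}.$$
At the points $(q,r,s)=(1,1,-2)$ and $(1,1,0)$, the equation \eqref{one} reads
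$$(\alpha'-1)\gamma(1,-2)=0,\qquad\alpha\,\gamma(1,1)=0.$$
If $\alpha'\neq1$, then $2^d-1=(d+1)2^{-\alpha}$. The left hand side is odd, so $\alpha=0$ and $d=2$. If $\alpha\neq0$, then $2^d-1=(d+1)2^{\alpha'-1}$, so $\alpha'=1$ and $d=2$. The only remaining pair is $(0,1)$. In these three cases $\gamma$ is as in the table.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Apply Lemma \ref{scalar} to every line in $Y$. By \eqref{inv}, we get $\tc=\gamma\,\eta(Z)$ or $\tc=\gamma\,B(Z,Z)$, with $\gamma$ from the table. By Lemma \ref{normal}, the linear map $c\mapsto\tc$ is injective on cohomology classes. So it remains to see that all these expressions occur.

The functions listed in the theorem are cocycles. Indeed, \eqref{coc} involves only three vectors of $Y$, and on their span $B$ is a sum of squares. Hence we may assume that $\dim Y=1$. In that case one substitutes $R$ and $2RS+\alpha R^2$ in \eqref{coc}, the function $\gamma=1$ in \eqref{five}, and the functions $r$, $r(s-r)$, $r(s+2r)$ in \eqref{one}.

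For the last three families in the theorem we have $\tc=c$. For the first family we have $f=\eta(S)+B(S,S)$ and
$$\tc=(1-\alpha)\,\frac{r\,\eta(Z)-B(Z,Z)}{s(r+s)}.$$
Since $\alpha\neq1$, all entries of the table are accounted for.
\end{proof}

\begin{cor}\label{integral}
Let $L$ and $L'$ be simple cuspidal modules supported on $\Gamma$. Then $\Ext^1(L,L')$ is the direct sum of the corresponding space for $W_1$ and the following space $E_+(L,L')$.

(1) Let $L$ and $L'$ be non-trivial. Present $L$ as a quotient of $T(\alpha,0)$, $\alpha\neq1$, and $L'$ as a submodule of $T(\alpha',0)$, $\alpha'\neq0$. Then $E_+(L,L')=E_+(\alpha,\alpha')$, except that the term $\eta(R)$ is omitted for $(\alpha,\alpha')=(0,-1)$ and $(2,1)$.

(2) We have $E_+(\C,T(-1,0))\cong E_+(T(2,0),\C)\cong Y^*$. For all other pairs that include $\C$, the space $E_+$ is zero.
\end{cor}
\begin{proof}
(1) Since $\Hom(L,\C)=0$ and $\Hom(\C,T(\alpha',0))=0$, the space $\Ext^1(L,L')$ embeds in $\Ext^1(T(\alpha,0),T(\alpha',0))$. Its image consists of the classes of the cocycles that satisfy
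$$c(\br,0)=0\ \text{ if }\alpha=0,\qquad c(\br,-\br)=0\ \text{ if }\alpha'=1.$$
Adding $\delta f$ with $f(0)=0$ preserves these conditions, and the coboundary of a constant is a polynomial. By Proposition \ref{polcoc}, we may therefore take $c$ to be a polynomial, and then consider its bihomogeneous components separately. The cocycles in Theorem \ref{ext} satisfy the conditions, except for $\eta(R)$ in the two cases named. This exception cannot be corrected by a coboundary, since there are no non-zero polynomial coboundaries with $m=0$.

(2) Clearly $\Ext^1(\C,\C)=0$. An extension of $\C$ by $L'\subset T(\alpha',0)$ is given by $e_ru=c(\br)v'_r$, where $c(0)=0$ and
$$(q+\alpha'r)c(\bq)-(r+\alpha'q)c(\br)=(q-r)c(\bq+\br).$$
By \eqref{psi} and Lemma \ref{pol}(2), $c$ is a polynomial. Coboundaries are multiples of $r$, and the part of degree $0$ in $R$ is the same as for $W_1$. Differentiation at $\br=0$ along $\xi\in Y$ gives $\del_\xi c(\bq)=-\alpha'\del_\xi c(0)$. So a non-zero component of positive degree in $R$ requires $\alpha'=-1$ and has the form $\eta(R)$. This function is indeed a solution. Finally, restricted duality interchanges $T(\alpha,0)$ and $T(1-\alpha,0)$, which settles the case $L'=\C$.
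\end{proof}

\begin{cor}\label{blocks}
Let $n\geq2$ and $\beta\notin\Gamma$. The blocks of the category of cuspidal modules supported on $\beta+\Gamma$ correspond to the classes $\alpha+\Z\in\C/\Z$. Every block is wild.
\end{cor}
\begin{proof}
By Lemma \ref{normal}, there are no extensions unless $\alpha'-\alpha\in\Z$. Theorem \ref{ext} links $\alpha$ with $\alpha-1$ for $\alpha\neq1$, and $T(1,\beta)\cong T(0,\beta)$. This gives the blocks.

In a given class, choose $\alpha$ with large real part. There are two independent extensions of $T(\alpha,\beta)$ by $T(\alpha-1,\beta)$, and one by $T(\alpha+2,\beta)$. Multiplying their cocycles by linear maps $V_0\to V_1$ and $V_0\to V_2$, we get extensions of $T(\alpha,\beta)\otimes V_0$ by $T(\alpha-1,\beta)\otimes V_1\oplus T(\alpha+2,\beta)\otimes V_2$. The three simple modules are pairwise non-isomorphic. So this is a full exact embedding of the category of representations of the wild quiver $\bullet\leftarrow\bullet\rightrightarrows\bullet$.
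\end{proof}

\begin{rem}\label{cover}
Let $n$ be infinite, and consider the extension with cocycle $2B(R,S)+\alpha B(R,R)$, where $B$ has infinite rank. Let $\Lambda$ be the $Y$-component of a weight $\lambda$. The coefficient of $v'_s$ in $\psi_{v_\lambda}(s)$ is
$$\alpha B(S,S)+2(1-\alpha)B(S,\Lambda)+(\alpha-2)B(\Lambda,\Lambda).$$
As $\lambda$ varies, these functions span an infinite-dimensional space. So the $A$-cover of this module of length two is not cuspidal.
\end{rem}

\section{A cuspidal module with no polynomial action}

Let $n\geq3$. Choose two independent linear forms on $Y$, and denote their values on $R,S,Z$ by $R_i,S_i,Z_i$, $i=1,2$. Put $Z_1^*=Z_2$ and $Z_2^*=-Z_1$. Define a matrix $P=P(\br,\bs)$ in a basis $z,w_1,w_2,v_1,v_2,u$ of $\C^6$ by
\begin{align*}
Pz&=(s+2r)z,\\
Pw_i&=sw_i+r(s+2r)Z_i^*z,\\
Pv_i&=(s-2r)v_i+r^2(s+4r)w_i+r^2(r+s)(s+2r)Z_i^*z,\\
Pu&=(s-r)u+\sum_iR_iv_i-\frac{r^2}{r+s}\sum_i\big(2(s+2r)R_i+(s+3r)S_i\big)w_i\\
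&\qquad+r^2(r+s)(s+2r)(R_1S_2-R_2S_1)z .
\end{align*}

\begin{lem}\label{example}
The matrix $P$ is a structure matrix.
\end{lem}
\begin{proof}
Only \eqref{rel} needs to be checked, and this relation is invariant under changes of basis that depend on $\bs$. Replace $u$ by $u_0=\frac12\big(u+s^{-1}\sum_iS_iv_i\big)$. Then the last column becomes
$$u_0\mapsto(s-r)u_0+\frac{r}{s(r+s)}\sum_iZ_i\big(v_i-r(s+2r)w_i\big).$$
On each pair $(v_i,w_i)$, the diagonal block is
$$\begin{pmatrix}s-2r&0\\ r^2(s+4r)&s\end{pmatrix}.$$
It satisfies \eqref{rel}, because for $(\alpha,\alpha')=(-2,0)$ the function $r^3$ is a cocycle and $3r^2(s+4r)=10r^3+\delta(s^2)$. The blocks from $u_0$ to $(v_i,w_i)$ and from $(v_i,w_i)$ to $z$ are $Z_i\gamma_1$ and $Z_i^*\gamma_2$, where
$$\gamma_1=\frac{r}{s(r+s)}\begin{pmatrix}1\\-r(s+2r)\end{pmatrix},\qquad
\gamma_2=r(s+2r)\,\big(r(r+s),\ 1\big).$$

The derivation of \eqref{one} remains valid for matrices. So for each of these two blocks, \eqref{rel} is equivalent to \eqref{one}, with the diagonal blocks of the source and the target in place of $P$ and $P'$. The first component of $\gamma_1$ and the second component of $\gamma_2$ are solutions found in Section 5. For the second component of $\gamma_1$, the left hand side of \eqref{one} multiplied by $s$ is
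\begin{align*}
&r^2(q^2+qs-s^2)+2r^3(2q-s)-q^3(s+2q)-q^2r(r+s+4q)\\
&\qquad+r^2(r+s)(s+2r)+(q-r)(q+r)^2(s+2q+2r).
\end{align*}
For the first component of $\gamma_2$, the left hand side of \eqref{one}, written in terms of $t=q+r+s$, is
\begin{align*}
&q^3(t^2-r^2)(t+q-r)-r^2(t-q)^2(t+q)(t+r-q)\\
&\qquad-t^2(q-r)(q+r)^2(t+q+r)+tr(t+r)\big(rt(t-3q-r)+q^2(t+3q-r)\big).
\end{align*}
Both polynomials vanish on expansion.

It remains to check the entry from $u_0$ to $z$. By the invariance of $Z$ we may take $S=0$. The entry is then $s(Q_1R_2-Q_2R_1)$ times
$$(q+s)\gamma_2(r,q+s)\gamma_1(q,s)+(r+s)\gamma_2(q,r+s)\gamma_1(r,s).$$
The first summand equals $qr(r-q)(t+q)(t+r)/s$. It changes sign when $q$ and $r$ are interchanged, so the sum is zero.
\end{proof}

\begin{prp}\label{nonpol}
A module described by $P$ is not described by any polynomial matrix.
\end{prp}
\begin{proof}
Suppose that the action is polynomial in some bases $b_1(s),\ldots,b_6(s)$, $s\in X$. Using the original bases, we view the $b_j$ as functions $X\to\C^6$. Let $F$ be the $H$-module that they generate. It has two properties:

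(a) $F$ contains the restriction to $X$ of $\psi_x$, for every vector $x$ of non-zero weight;

(b) for $\phi\in F$ and $t\in X$, the function $s\mapsto P(\bt-\bs,\bs)\phi(s)$ is a polynomial.

\noindent
We shall deduce that $F$ cannot be generated by six elements. Put
$$\omega=\frac{S_1w_1+S_2w_2}{s}.$$

The first five columns of $P$ are polynomial. Using (a) and \eqref{const}, we see successively that the constant functions $z$, $w_i$, $v_i$ lie in $F$. Modulo their $H$-span, the section $\psi_u$ for the vector $u$ of weight $\lambda$ is
$$(2\lambda-s)u+2\lambda^3\omega .$$
Varying $\lambda$, we conclude that $u,\omega\in F$.

These seven elements generate $F$. To see this, let $\phi\in F$. By (b) and Lemma \ref{pol}(2), the $u$-coordinate of $\phi$ is a polynomial. Subtracting a multiple of $u$, we may assume that it is zero. In the same way we remove the coordinates at $v_1$ and $v_2$. Applying the lemma once more, we get
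$$\phi=\frac{f_1w_1+f_2w_2}{s}+gz,\qquad f_1,f_2\in H.$$
By (b), for each $t\in X$ and $\br=\bt-\bs$, the function
$$(s+2r)\Big(g+\frac{r\,(Z_2f_1-Z_1f_2)}{s}\Big)$$
is polynomial in $\bs$. Lemma \ref{pol}(2) shows that $sg\in H$. Multiplying by $s$ and putting $s=0$, we obtain
$$(sg)(0,S)=t^2\,(S_2f_1-S_1f_2)(0,S)\quad\text{for all }t\in X.$$
So both sides vanish. Hence $g\in H$, and $(f_1,f_2)$ is congruent modulo $s$ to a multiple of $(S_1,S_2)$. Thus $\phi$ lies in the $H$-span of $z,w_1,w_2,\omega$.

Any relation among the seven generators has the form $p_1w_1+p_2w_2+p\,\omega=0$, that is, $sp_i=-pS_i$. Then $p=sp'$ and $p_i=-p'S_i$ for some $p'\in H$. So all coefficients of the relation lie in the ideal $I_0$ of the origin. Therefore $\dim F/I_0F=7$, a contradiction.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
Parts (1) and (2) are Propositions \ref{partone} and \ref{parttwo}. For $n\le2$, part (3) is Proposition \ref{ranktwo}. For $n\geq3$, Lemma \ref{example} and Proposition \ref{parttwo} give a cuspidal module with $\ell=6$ supported on $\beta+\Gamma$. By Proposition \ref{nonpol}, it is not described by any polynomial matrix.
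\end{proof}

\end{document}
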